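# A short proof that least energy radial nodal solutions of the fractional Brezis–Nirenberg problem have one node

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cora and Iacopetti proved that, for small $\lambda$, least energy radial sign-changing solutions of the fractional Brezis–Nirenberg problem in a ball change sign at most twice, and exactly once if $s$ is close to $1$. We give a short proof that they change sign exactly once for every $s\in(0,1)$. The Poisson kernel of the Caffarelli–Silvestre extension is a power of a Sobolev optimizer. This forces both nodal domains of the extension to meet the symmetry axis, and planar topology then excludes a second node. We also recover, for all $s$, the results of Cora and Iacopetti on the zero set and on the bubble-tower profile.

## 1. Introduction

Throughout, $0<s<1$, $n>6s$, $\lambda>0$, and $B=B_R\subset\mathbb R^n$. Put
$$\alpha=\frac{n-2s}{2},\qquad p=\frac{2n}{n-2s}\in(2,3),\qquad f(t)=\lambda t+|t|^{p-2}t .$$
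We study
$$(-\Delta)^s u=f(u)\ \text{ in }B,\qquad u=0\ \text{ in }\mathbb R^n\setminus B. \tag{1}$$
Write $v^\pm=\max(\pm v,0)$, let $|v|_q$ be the $L^q$ norm, and set $\|v\|^2=\langle v,v\rangle$, where
$$\langle v,w\rangle=\frac\kappa2\iint\frac{(v(x)-v(x'))(w(x)-w(x'))}{|x-x'|^{n+2s}}\,dx\,dx',\qquad \kappa=\frac{4^s s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)} .$$
Weak solutions of (1) are the critical points of
$$I(v)=\tfrac12\|v\|^2-\tfrac\lambda2|v|_2^2-\tfrac1p|v|_p^p\qquad\text{on}\qquad X=\{v\in H^s(\mathbb R^n):v=0\text{ outside }B\}.$$
A *least energy radial nodal solution* is a weak solution that minimizes $I$ on
$$\mathcal M=\{v\in X \text{ radial}:\ v^\pm\ne0,\ I'(v)v^\pm=0\}.$$

### Previous results

Cora and Iacopetti [4] showed that such solutions $u$ exist when $\lambda$ is below the first Dirichlet eigenvalue. Their main results are the following.

* **(A)** [4, Theorem 1.3]. If $n\ge7$, there is $\tilde\lambda>0$ such that for each $\lambda<\tilde\lambda$ there is $\bar s<1$ for which $u$ changes sign exactly once whenever $\bar s<s<1$.
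* **(B)** [4, Theorems 1.1 and 1.2]. For each $s$ and small $\lambda$, $u$ changes sign at most twice, and its zeros in $0<|x|<R$ are its sign changes. Also $u(0)\neq0$ if $s>\frac12$ or if $u$ changes sign twice.
* **(C)** [4, Theorem 1.4]. If $s>\frac12$ and $u$ changes sign once, then as $\lambda\to0$ the parts $u^\pm$ blow up at the origin at different speeds, and the rescaled inner part converges to a standard bubble.

Their proof of (A) passes to the limit $s\to1$. It needs $L^\infty$ bounds uniform in $s$, obtained by two blow-up arguments, and the theory of the local problem. It also needs a delicate boundary analysis showing that a solution with two nodes is a subsolution in all of $\mathbb R^n$.

The sequel [5] treats the slightly subcritical problem and notes that its proofs adapt to (1). It extends the nonvanishing at the origin and most of (C) to all $s$, without assuming a single node. The concentration of the outer part at the origin is obtained there for $s>\frac12$. A single node for general $s$ is obtained under the additional hypothesis that there is a family of least energy solutions depending continuously on $s$ up to $s=1$.

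For linear equations, Frank, Lenzmann and Silvestre [7, 8] and Fall and Weth [6] proved one-node theorems for second radial eigenfunctions. These theorems concern radially monotone potentials, and the potential $-\lambda-|u|^{p-2}$ is not monotone. I know of no proof of (A) that avoids the limit $s\to1$.

### Results

**Theorem 1.** *There is $c_n>0$, depending only on $n$, with the following property. Let $0<\lambda\le c_ns^4R^{-2s}$ and let $u$ be a least energy radial nodal solution of (1). Then there is $\rho\in(0,R)$ such that, after replacing $u$ by $-u$ if necessary,*
$$u>0\ \text{ for }|x|<\rho,\qquad u<0\ \text{ for }\rho<|x|<R .$$

**Theorem 2.** *Fix $n,s,R$. Let $u=u_\lambda$ and $\rho=\rho_\lambda$ be as in Theorem 1, and put $M_\pm=\max u^\pm$. As $\lambda\to0$:*

1. *$M_\pm\to\infty$ and $M_+/M_-\to\infty$.*
2. *$\rho\to0$, and the minimum points of $u$ tend to the origin.*
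3. *Both functions $\tilde u_\pm(x)=M_\pm^{-1}u^\pm(M_\pm^{-1/\alpha}x)$ converge in $L^p(\mathbb R^n)$ to the standard bubble $U$ that is centred at $0$, solves $(-\Delta)^sU=U^{p-1}$, and has $U(0)=1$. Moreover $\tilde u_+\to U$ in $C^{0,\beta}_{\rm loc}(\mathbb R^n)$ for every $\beta\in(0,s)$.*

Theorem 1 contains (B). It also contains (A), with $\tilde\lambda=\frac{c_n}{16}\min(1,R^{-2})$ and $\bar s=\frac12$. Theorem 2 contains (C). The new conclusions are the unconditional single node for all $s$, the explicit dependence of the threshold on $s$, and the location and profile of $u^-$ for all $s$. As in [4], nothing is claimed when $\lambda$ is not small.

### The idea

Let $W$ be the extension of $u$ to the upper half-space. As in [4], which follows [7, 8], an energy count shows that $W$ has two nodal domains. By itself this allows $u$ the sign pattern $+,-,+$.

The additional observation is that on the symmetry axis
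$$W(0,y)=c\,y^{-\alpha}\int u\,U_y^{p-1},$$
where $c>0$ and $U_y$ is the Sobolev optimizer of scale $y$. Each of $u^\pm$ nearly optimizes the Sobolev inequality, so it is close to a multiple of some $U_y$. Hence $W$ takes both signs on the axis, and this makes the pattern $+,-,+$ topologically impossible. A related criterion appears in [6]: the condition $w(0)\int w<0$ for a second eigenfunction $w$ compares the signs of its extension at the two ends of the axis.

The proof of (A), for all $s$, is complete at the end of Section 4. It uses no compactness argument, no blow-up, no limit in $s$ and no analysis at $\partial B$. No result of [4] or [5] is used in any of our proofs.

## 2. Standard tools

**(T1) The sharp Sobolev inequality** (Lieb [12]). Let $\omega=|\mathbb S^n|$ and $A=\Gamma(\frac n2+s)/\Gamma(\frac n2-s)$. For $v\in H^s(\mathbb R^n)$,
$$S|v|_p^2\le\|v\|^2,\qquad S=A\,\omega^{2s/n}.$$
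Equality holds for the functions
$$U_y=\omega^{-1/p}h_y^\alpha,\qquad h_y(x)=\frac{2y}{y^2+|x|^2},\qquad y>0,$$
which satisfy $|U_y|_p=1$. We put $\Sigma=S^{n/2s}$.

**(T2) Regularity.** Weak solutions of (1) are bounded, by Moser iteration [11, Theorem 3.2]. They are continuous on $\mathbb R^n$ and belong to $C^{2s+\beta}_{\rm loc}(B)$ for some $\beta>0$, so (1) holds pointwise [13, Proposition 1.1 and Section 2]. We need no uniformity in $s$ here.

**(T3) The extension** ([3]; see also [7, 8]). For continuous $u\in X$ and $y>0$ let
$$W(x,y)=\gamma\int\frac{y^{2s}\,u(x')}{(y^2+|x-x'|^2)^{(n+2s)/2}}\,dx', \tag{2}$$
where $\gamma>0$ gives the kernel integral $1$. Then $W$ extends continuously to $y\ge0$ with $W(\cdot,0)=u$, and it tends to $0$ at infinity. For $y>0$ it is real analytic and satisfies
$$LW=0,\qquad L=\Delta_x+\partial_y^2+\tfrac{1-2s}{y}\,\partial_y .$$
Let $E(\Phi,\Psi)=d_s\int_{y>0}y^{1-2s}\nabla\Phi\cdot\nabla\Psi$, and let $\mathcal H$ be the completion of $C_c^\infty(\mathbb R^n\times[0,\infty))$ for this form. For a suitable constant $d_s>0$, we have $W\in\mathcal H$ and
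$$\|\Phi(\cdot,0)\|^2\le E(\Phi,\Phi),\qquad E(W,\Phi)=\langle u,\Phi(\cdot,0)\rangle\qquad(\Phi\in\mathcal H). \tag{3}$$

**(T4) Crossing paths.** Let $\Pi=\{(r,y):r\ge0,\ y\ge0\}$. Order $\partial\Pi$ by descending the axis $\{r=0\}$ to the origin and then moving outwards along $\{y=0\}$. If $z_1<z_2<z_3<z_4$ on $\partial\Pi$, then every path in $\Pi$ from $z_1$ to $z_3$ meets every path in $\Pi$ from $z_2$ to $z_4$. This is the usual consequence of the Jordan curve theorem for the closed disc $\Pi\cup\{\infty\}$.

In Sections 3 and 4, $C$ denotes constants depending only on $n$.

## 3. Radial near-optimizers of the Sobolev inequality

The following lemma adapts the centre-of-mass and second-variation argument of Frank and Lieb [9] from optimizers to near-optimizers. The centre-of-mass normalization goes back to Hersch [10].

**Lemma 3.** *Let $w\in H^s(\mathbb R^n)$ be radial and nonnegative, with $|w|_p=1$ and $\|w\|^2\le(1+\delta)S$, where $0<\delta\le\frac1{16}$. Then there is $y>0$ such that*
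$$\int w\,U_y^{p-1}\ge1-Cs^{-2}\sqrt\delta .$$

*Proof.* Consider the inverse stereographic projection of scale $y$,
$$\xi(x)=\frac{(2yx,\ y^2-|x|^2)}{y^2+|x|^2}\in\mathbb S^n .$$
Its Jacobian is $h_y^n$, and $|\xi(x)-\xi(x')|^2=h_y(x)h_y(x')|x-x'|^2$.

By symmetry, $\int\xi_jw^p=0$ for $j\le n$. The integral $\int\xi_{n+1}w^p$ is continuous in $y$, with limits $-1$ at $0$ and $1$ at $\infty$. Fix $y$ so that it vanishes too.

Define $g\ge0$ on $\mathbb S^n$ by $w=(g\circ\xi)\,U_y$, and let $\sigma$ be the uniform probability measure on $\mathbb S^n$. Then
$$\int g^p\,d\sigma=1,\qquad\int g\,d\sigma=\int w\,U_y^{p-1}.$$

Since $|\xi|=1$,
$$|\xi(x)w(x)-\xi(x')w(x')|^2=(w(x)-w(x'))^2+w(x)w(x')\,|\xi(x)-\xi(x')|^2 .$$
Integrate against $\frac\kappa2|x-x'|^{-n-2s}$ and change variables to obtain
$$\sum_{j=1}^{n+1}\|\xi_jw\|^2=\|w\|^2+\omega^{-2/p}\,\frac\kappa2\iint_{\mathbb S^n\times\mathbb S^n}\frac{g(\zeta)g(\zeta')}{|\zeta-\zeta'|^{n+2s-2}}\,d\zeta\,d\zeta' ,$$
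where $d\zeta$ is surface measure. In polar coordinates, the integral of the kernel is a beta integral:
$$\frac\kappa2\int_{\mathbb S^n}\frac{d\zeta'}{|\zeta-\zeta'|^{n+2s-2}}=\frac\kappa2\cdot\frac{4^{1-s}\pi^{n/2}\,\Gamma(1-s)}{\Gamma(\frac n2+1-s)}=(p-2)A .$$
Using $2g(\zeta)g(\zeta')\le g(\zeta)^2+g(\zeta')^2$ and $A\omega^{1-2/p}=S$, we conclude that
$$\sum_{j=1}^{n+1}\|\xi_jw\|^2\le\|w\|^2+(p-2)S\int g^2\,d\sigma . \tag{4}$$

Now put $F_j(t)=|(1+t\xi_j)w|_p^2$. By the choice of $y$,
$$F_j(0)=1,\qquad F_j'(0)=0,\qquad F_j''(0)=2(p-1)\int\xi_j^2w^p .$$
For $|t|\le\frac12$ the fourth derivative of $F_j$ is bounded by an absolute constant. Indeed, $w^p\,dx$ is a probability measure, $\frac12\le1+t\xi_j\le\frac32$, and $2<p<3$. Taylor's formula, the Sobolev inequality and the parallelogram law therefore give
$$1+(p-1)t^2\int\xi_j^2w^p-Ct^4\le\frac{F_j(t)+F_j(-t)}2\le\frac{\|w\|^2+t^2\|\xi_jw\|^2}{S}.$$
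Sum over $j$, insert (4), divide by $t^2$, and take $t=\delta^{1/4}$. The result is
$$(p-2)\Big(1-\int g^2d\sigma\Big)\le\frac{(n+1)\delta}{t^2}+\delta+Ct^2\le C\sqrt\delta .$$
Finally, Young's inequality $(p-1)g^2\le(p-2)g+g^p$ integrates to
$$(p-2)\Big(1-\int g\,d\sigma\Big)\le(p-1)\Big(1-\int g^2d\sigma\Big).$$
Since $p-2\ge4s/n$, the last two inequalities prove the lemma. ∎

## 4. Exactly one sign change

Put $\varepsilon=\lambda|B|^{2s/n}/S$ and $q=n/(2s)$. By Hölder's inequality,
$$\lambda|v|_2^2\le\varepsilon S|v|_p^2\qquad(v\in X). \tag{5}$$
Since $\frac n2\pm s\in[\frac n3,\frac{2n}3]$, we have $S\ge1/C$. Hence $\varepsilon\le C\lambda R^{2s}\le Cc_ns^4$. We choose $c_n$ so small that $q\varepsilon<\frac13$, that $2\varepsilon\le\frac1{16}$, and that the error term in Lemma 3 with $\delta=2\varepsilon$ is at most $\frac1{10}$.

Let $u$ be a least energy radial nodal solution and $W$ its extension. Since $W$ is radial in $x$, we also regard it as a function of $(r,y)=(|x|,y)\in\Pi$. Let $P=\{W>0\}$ and $N=\{W<0\}$. These are nonempty, relatively open subsets of $\Pi$.

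### Step 1. The energy bound $|u|_p^p\le2\Sigma$

There are radial Lipschitz functions $\varphi\ge0$, compactly supported in $B\setminus\{0\}$, with $|\varphi|_p=1$ and $\|\varphi\|^2$ arbitrarily close to $S$. To construct one, start from $(U_1-\eta)^+$ with $\eta$ small; this truncation does not increase $\|\cdot\|$. Cut it off in a small ball $B_\ell$, which by scaling changes it by $O(\ell^{\alpha})$ in norm. Then dilate and normalize.

Let $\varphi_k=k^\alpha\varphi(k\,\cdot)$, so that $\|\varphi_k\|=\|\varphi\|$ and $|\varphi_k|_p=1$. For large $k$ the distance between the supports of $\varphi$ and $\varphi_k$ is bounded below, and $|\varphi_k|_1\to0$. Hence $J_k=-\langle\varphi,\varphi_k\rangle$ is positive and tends to $0$.

Write $Q(v)=\|v\|^2-\lambda|v|_2^2$, which is positive definite on $X$ by (5). For $a,b\ge0$,
$$I(a\varphi-b\varphi_k)=\frac{a^2}2Q(\varphi)+\frac{b^2}2Q(\varphi_k)+abJ_k-\frac{a^p+b^p}p .$$
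Since $p>2$, this function attains its maximum at a point with $a,b>0$. Both partial derivatives vanish there, which means that $a\varphi-b\varphi_k\in\mathcal M$. Using $2ab\le a^2+b^2$ and $\max_{a\ge0}(\frac T2a^2-\frac1pa^p)=\frac snT^q$, we get
$$\frac sn|u|_p^p=I(u)\le\frac{2s}n\big(\|\varphi\|^2+J_k\big)^q .$$
Let $k\to\infty$ and then $\|\varphi\|^2\to S$.

### Step 2. The sets $P$ and $N$ are connected

Let $O$ be a component of $P$ or of $N$. Put $\Phi=W\mathbf 1_O$ and $v=\Phi(\cdot,0)$. Then $\Phi\in\mathcal H$ and $\nabla\Phi=\mathbf 1_O\nabla W$, because $|\Phi|$ is the limit in energy of the compactly supported truncations $(|W|-\eta)^+\mathbf 1_O$ as $\eta\to0$. In particular $v\in X$.

By (T1), (3), the equation and (5),
$$S|v|_p^2\le\|v\|^2\le E(\Phi,\Phi)=E(W,\Phi)=\int f(u)v\le\big(\varepsilon S+|v|_p^{p-2}\big)|v|_p^2 . \tag{6}$$
Since $E(\Phi,\Phi)>0$, we have $v\ne0$. Therefore
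$$|v|_p^p\ge(1-\varepsilon)^q\,\Sigma>\tfrac23\Sigma .$$
By Step 1 there are at most two components in total. Thus $P$ and $N$ are connected, hence path connected, and the corresponding functions $v$ are $u^+$ and $-u^-$.

Step 1 and the inequality $2-(1-\varepsilon)^q\le(1+\varepsilon)^q$ now give
$$(1-\varepsilon)^q\,\Sigma\le|u^\pm|_p^p\le(1+\varepsilon)^q\,\Sigma,\qquad |u^\mp|_p\le2|u^\pm|_p . \tag{7}$$
Substituting the upper bound into (6), we obtain
$$\|u^\pm\|^2\le(1+2\varepsilon)S\,|u^\pm|_p^2 . \tag{8}$$

### Step 3. Both $P$ and $N$ meet the axis

By (8) and Lemma 3, there are $y_\pm>0$ with
$$\int u^\pm\,U_{y_\pm}^{p-1}\ge\big(1-Cs^{-2}\sqrt{2\varepsilon}\big)|u^\pm|_p\ge0.9\,|u^\pm|_p . \tag{9}$$
Let $m=\int_{\{u>0\}}U_{y_+}^p\in[0,1]$. By Hölder's inequality and (9), $0.9\le m^{(p-1)/p}\le m^{1/2}$, so $1-m\le0.19$. By Hölder's inequality again and (7),
$$\int u^-\,U_{y_+}^{p-1}\le(1-m)^{1/2}|u^-|_p\le0.88\,|u^+|_p .$$
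Hence $\int u\,U_{y_+}^{p-1}>0$. In the same way, $\int u\,U_{y_-}^{p-1}<0$.

Since $\alpha(p-1)=\frac{n+2s}2$, the kernel in (2) at $x=0$ is a positive multiple of $U_y^{p-1}$. Therefore
$$(0,y_+)\in P,\qquad(0,y_-)\in N. \tag{10}$$

### Step 4. Conclusion

Suppose that $u$ has alternating signs at radii $r_1<r_2<r_3$, say $+,-,+$. Then the boundary points
$$(0,y_-)<(r_1,0)<(r_2,0)<(r_3,0)$$
lie in $N,P,N,P$ respectively. By Step 2 we can join the first and third within $N$, and the second and fourth within $P$. These paths are disjoint, contradicting (T4). The pattern $-,+,-$ is excluded in the same way, using $(0,y_+)$.

Thus **$u$ changes sign exactly once**. In particular, (A) is proved. ∎

## 5. There are no other zeros

After replacing $u$ by $-u$ if necessary, Section 4 gives
$$0<\rho:=\sup\{r:u(r)>0\}\ \le\ \rho':=\inf\{r:u(r)<0\}<R .$$
To finish the proof of Theorem 1 we use a Hopf-type lemma. It is known (compare [2, Proposition 4.11] and [6]), and we include a proof.

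**Lemma 4.** *If $|x_0|<R$ and $u(x_0)=0$, then $(|x_0|,0)\in\overline P\cap\overline N$.*

*Proof.* Suppose not. By symmetry we may assume $W\ge0$ near $(x_0,0)$. By analyticity and the strong maximum principle, $W>0$ at all nearby points with $y>0$.

On a small cylinder $\{|x-x_0|\le\ell,\ 0\le y\le\ell/(2n)\}$ consider
$$Z=y^{2s}\big(\tfrac12\ell^2+ny^2-|x-x_0|^2\big),\qquad LZ=(4s+2)n\,y^{2s}.$$
We have $Z\le0$ on the bottom and the side, while $W>0$ on the top. So for small $\eta>0$, the function $W-\eta Z$ is nonnegative on the boundary of the cylinder. It has no interior minimum, since $L(W-\eta Z)<0$. Hence $y^{-2s}W(x_0,y)\ge\eta\ell^2/2$ for small $y$.

On the other hand, (2), (T2) and dominated convergence give, as $y\to0$,
$$y^{-2s}W(x_0,y)=\frac\gamma2\int\frac{u(x_0+z)+u(x_0-z)}{(y^2+|z|^2)^{(n+2s)/2}}\,dz\ \longrightarrow\ -\frac\gamma\kappa(-\Delta)^su(x_0)=-\frac\gamma\kappa f(0)=0 .$$
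This is a contradiction. ∎

*There are no zeros in $[0,\rho)$.* Suppose $u(r_0)=0$ with $0\le r_0<\rho$. Choose $r_0<r_+<r_-$ with $u(r_+)>0>u(r_-)$. Then
$$(0,y_+)<(r_0,0)<(r_+,0)<(r_-,0).$$
Join the first and third points by a path in $P$. This path is compact and misses $(r_0,0)$. By Lemma 4, a short segment avoiding the path joins $(r_0,0)$ to a point of $N$. From there we can continue within $N$ to $(r_-,0)$. This contradicts (T4).

*There are no zeros in $(\rho',R)$.* If $u(r_0)=0$ there, choose $r_+<r_-<r_0$ with $u(r_+)>0>u(r_-)$. Apply the same argument, with $P$ and $N$ exchanged, to
$$(0,y_-)<(r_+,0)<(r_-,0)<(r_0,0).$$

*We have $\rho=\rho'$.* Otherwise $u=0$ on the annulus $\rho<|x|<\rho'$, and so $(-\Delta)^su=0$ there. This says that the radial functions
$$H_\pm(x)=\int u^\pm(x')\,|x-x'|^{-n-2s}\,dx'$$
agree on the annulus. The function $H_+$ is decreasing in $|x|>\rho$, since for $|x'|\le\rho$ the distance $|x-x'|$ increases as $x$ moves outwards along a ray. The function $H_-$ is smooth and strictly subharmonic in $B_{\rho'}$, since
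$$\Delta|x|^{-n-2s}=(n+2s)(2s+2)|x|^{-n-2s-2}\qquad(x\neq0).$$
Being radial, $H_-$ is strictly increasing in $|x|<\rho'$. So $H_+$ and $H_-$ cannot agree on the annulus.

Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

Now $n,s,R$ are fixed, constants may depend on them, and all limits are taken as $\lambda\to0$, so that $\varepsilon\to0$. Let $K(x)=c|x|^{2s-n}$ be the fundamental solution of $(-\Delta)^s$. We use three more standard facts.

* The bubble $V=\Sigma^{1/p}U_1$ satisfies $V=K*V^{p-1}$. This is the Euler–Lagrange equation of (T1).
* We have $u(x)=\int_BG(x,x')f(u(x'))\,dx'$, where the Green function of the ball satisfies $0\le G(x,x')\le K(x-x')$; see [1].
* The $C^{0,s}$ norm of a solution on a ball is controlled by its supremum on $\mathbb R^n$ and the supremum of its fractional Laplacian on the doubled ball [13, Corollary 2.5].

**Convergence in $L^p$.** Let $w=u^\pm/|u^\pm|_p$. By Hölder's inequality and (9),
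$$2\ge|w+U_{y_\pm}|_p\ge\int(w+U_{y_\pm})\,U_{y_\pm}^{p-1}\to2 .$$
Uniform convexity of $L^p$ gives $|w-U_{y_\pm}|_p\to0$. Together with (7), this yields
$$v_\pm:=y_\pm^\alpha\,u^\pm(y_\pm\,\cdot)\to V\quad\text{in }L^p(\mathbb R^n). \tag{11}$$
The function $v_+$ vanishes outside $B_{\rho/y_+}$. The function $v_-$ vanishes in $B_{\rho/y_-}$ and outside $B_{R/y_-}$. Since $V>0$ everywhere, (11) forces
$$y_+/\rho\to0,\qquad\rho/y_-\to0,\qquad y_-\to0. \tag{12}$$

**The maxima.** Fix a sign, and write $v=v_\pm$, $y=y_\pm$, $m=\max v$ and $p'=p/(p-1)$. The Green representation gives $u^\pm\le K*f(u^\pm)$. After rescaling, this implies
$$v\le V+K*e,\qquad e=\big(\lambda y^{2s}v+v^{p-1}-V^{p-1}\big)^+ .$$
By (11) and the identity $|\lambda y^{2s}v|_{p'}=\lambda|u^\pm|_{p'}$, we have $|e|_{p'}\to0$. Also $|e|_\infty\le C(1+m)^{p-1}$.

Split the convolution at distance $\ell=\eta(1+m)^{-1/\alpha}$, with $\eta>0$, and use Hölder's inequality on the outer part. Since $2s/\alpha=p-2$,
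$$K*e\le C\big(\ell^{2s}|e|_\infty+\ell^{-\alpha}|e|_{p'}\big)\le C\big(\eta^{2s}+\eta^{-\alpha}|e|_{p'}\big)(1+m).$$
As $\eta$ is arbitrary, $v\le V+o(1)(1+m)$ uniformly on $\mathbb R^n$. Hence $m$ is bounded, and $v\le V+o(1)$ uniformly.

Combined with (11), this gives $m\to V(0)$. Since $V$ is strictly radially decreasing, it also shows that the maximum points of $v$ tend to $0$. In particular
$$M_\pm=(V(0)+o(1))\,y_\pm^{-\alpha},$$
and assertions 1 and 2 follow from (12).

**The profiles.** We have $\tilde u_\pm=m^{-1}v(m^{-1/\alpha}\,\cdot)$. By (11) this converges in $L^p$ to $V(0)^{-1}V(V(0)^{-1/\alpha}\,\cdot)=U$.

For small $\lambda$, assertion 1 shows that $\tilde u=M_+^{-1}u(M_+^{-1/\alpha}\,\cdot)$ satisfies $|\tilde u|\le1$. It solves
$$(-\Delta)^s\tilde u=\lambda M_+^{2-p}\,\tilde u+|\tilde u|^{p-2}\tilde u$$
on balls that exhaust $\mathbb R^n$. By the interior estimate, $\tilde u$ is bounded in $C^{0,s}_{\rm loc}$, and so is its positive part $\tilde u_+$. The Arzelà–Ascoli theorem and the $L^p$ convergence now give $\tilde u_+\to U$ in $C^{0,\beta}_{\rm loc}$ for every $\beta\in(0,s)$. ∎
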